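\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\subjclass[2020]{52B05, 52B11, 14M25}

\begin{abstract}
Kalai's cube--simplex conjecture predicts that a convex polytope of large dimension has a large face that is a simplex or a combinatorial cube. We prove it for all $d$-polytopes with $2^{o(d)}$ vertices. More precisely, we determine, up to a constant factor and for all $d$ and $N$, the dimension of the simplex face that a $d$-polytope with at most $N$ vertices must have. The main step is that a polytope with no simplex face of dimension greater than $s$ has at most $s+1$ facets with no common point. For $s=1$ this is a theorem of Blind and Blind.

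We then consider polytopes with few facets. We find the exact minimum number of facets of a $d$-polytope with no simplex face of dimension greater than $s$, and we prove the conjecture for $2$-simplicial polytopes with $2^{o(d)}$ facets. The general conjecture is not settled here.
\end{abstract}

\title[Simplex faces of polytopes with few vertices or few facets]{Simplex faces of polytopes with few vertices or few facets via extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This article is about the simplex faces that a convex polytope is forced to have. Our method is to move all the facets inward at generic speeds, and to examine the first moment after the start at which the combinatorial type changes. In toric terms, we examine an extremal ray on a small $\QQ$-factorialization.

\smallskip
\noindent\textbf{Unavoidable faces.} By Euler's formula, every $3$-polytope has a $2$-face with at most five sides. Answering a question of Perles and Shephard \cite{PS}, Kalai \cite{Kalai} showed that every $5$-polytope has a triangle or a quadrilateral among its $2$-faces. He proposed the following extension.

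\begin{conj}[Cube--simplex conjecture \cite{Kalai}]\label{conj:kalai}
For all $\ell,k\geq 1$, every polytope of sufficiently large dimension has a face that is an $\ell$-simplex or is combinatorially a $k$-cube.
\end{conj}

Even weak forms of this statement are hard for arbitrary polytopes. Using toric $g$-vectors and a computer, Meisinger, Kleinschmidt and Kalai \cite{MKK} showed that every rational polytope of dimension at least $9$ has a $3$-face from a finite list. De Loera, Fang, Guo, Lu and Zheng \cite{DFGLZ} recently showed that every polytope of dimension at least $15$ has a $3$-face with at most $13$ facets. Work on Conjecture \ref{conj:kalai} itself has concentrated on special classes, such as simple polytopes and vertex-packing polytopes; see \cite{Kalai,DFGLZ}.

\smallskip
\noindent\textbf{Polytopes without large simplices.} Let $f_j(P)$ be the number of $j$-faces of a polytope $P$, and let $s(P)$ be the largest dimension of a face of $P$ that is a simplex. In both definitions $P$ counts as a face of itself.

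The case $s(P)=1$, in which $P$ has no triangles, is well understood. Blind and Blind \cite{BB} proved that such a polytope has two disjoint facets. They deduced Kupitz's conjecture that it has at least as many $j$-faces as the cube of the same dimension. At the other extreme, a $d$-polytope with $d+b$ vertices satisfies $s(P)\geq d-b+1$, because a polytope that is not a simplex has a facet missing at least two vertices. This elementary bound gives nothing once there are $2d$ vertices. We know of no earlier lower bound on $f_0(P)$ that is exponential in $d$ when $s(P)\geq 2$ is fixed.

\smallskip
\noindent\textbf{Extremal rays.} Reid \cite{Reid} showed that an extremal ray of a projective $\QQ$-factorial toric variety is given by a linear relation among the rays of the fan. The positive part of the relation spans no cone, and the nontrivial fibers of the contraction correspond to simplices. For simple polytopes, the same picture underlies McMullen's flips \cite{McM93}. A general polytope can be rigid, and moving its facets creates many new faces. The observation behind this paper is that the simplex attached to the first wall at a \emph{positive} time is nevertheless a face of the original polytope. The proofs are elementary and do not require rationality.

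Our results are as follows. All logarithms are natural.

\subsection{Facets with empty intersection}

The first theorem is the structural result behind the bounds on vertices.

\begin{theo}\label{theo:empty}
Let $P$ be a polytope of positive dimension. Then there are an integer $a\geq 1$, an $a$-simplex face of $P$ with vertices $u_0,\dots,u_a$, and facets $G_0,\dots,G_a$ of $P$ such that
\begin{enumerate}
\item $u_i\in G_j$ if and only if $i\neq j$;
\item $G_0\cap\dots\cap G_a=\emptyset$.
\end{enumerate}
In particular, some family of at most $s(P)+1$ facets has empty intersection.
\end{theo}

The number $s(P)+1$ cannot be lowered, as a product of $s$-simplices shows. For $s(P)=1$ we recover the disjoint facets of \cite{BB}.

\subsection{Polytopes with few vertices}

Excluding the simplex of any one dimension forces exponentially many vertices.

\begin{theo}\label{theo:vertices}
Let $s\geq 1$, and let $P$ be a $d$-polytope with $s(P)\leq s$.
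\begin{enumerate}
\item For $0\leq j\leq d$,
\[
f_j(P)\geq \binom{d}{j}2^{-j}\Bigl(1+\frac1s\Bigr)^{d}.
\]
\item If $d\geq s$, then
\[
f_0(P)\geq (s+1)\Bigl(1+\frac1s\Bigr)^{d-s}\geq (s+1)\,e^{(d-s)/(s+1)}.
\]
\end{enumerate}
\end{theo}

For $s=1$, part (1) is the inequality of Blind and Blind. Part (2) is close to optimal: for odd $s$ and infinitely many $d$, a join of cubes has $s(P)=s$ and exactly $(s+1)\,4^{(d-s)/(s+1)}$ vertices (Example \ref{exam:join}).

\begin{coro}\label{coro:conjecture}
Let $\ell\geq 2$. Every $d$-polytope with fewer than $e^{d/\ell}$ vertices has an $\ell$-simplex face. In particular, Conjecture \ref{conj:kalai} holds for $d$-polytopes with $2^{o(d)}$ vertices.
\end{coro}

We also obtain the correct order of magnitude for every number of vertices. For $N\geq d+1\geq 2$, let $\sigma(d,N)$ be the minimum of $s(P)$ over all $d$-polytopes with at most $N$ vertices.

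\begin{coro}\label{coro:order}
Put $L=1+\log\frac{N}{d+1}$. Then
\[
\frac{d+1}{2L}-1\ \leq\ \sigma(d,N)\ \leq\ \frac{2(d+1)}{L}+1.
\]
\end{coro}

\begin{rema}
Let $X$ be a complex projective toric variety of dimension $d$, with arbitrary singularities. Its topological Euler characteristic $N$ is the number of vertices of its polytope. So Corollary \ref{coro:order} gives an orbit closure in $X$ of dimension at least $(d+1)/(2L)-1$ that is a fake weighted projective space.
\end{rema}

\subsection{Polytopes with few facets}

For $j=d-1$ and $s\geq 2$, Theorem \ref{theo:vertices}(1) is weak. A different argument gives the exact answer.

\begin{theo}\label{theo:facets}
For $d,s\geq 1$, the minimum number of facets of a $d$-polytope $P$ with $s(P)\leq s$ is $d+\lceil d/s\rceil$.
\end{theo}

The cube has only $2d$ facets, so beyond this range a bound on the number of facets cannot force simplices. We can still force either a simplex or a vertex that resembles a vertex of a cube. Recall that a vertex of a $k$-polytope is \emph{simple} if it lies on exactly $k$ edges.

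\begin{theo}\label{theo:corner}
For all $\ell,k\geq 2$ there is an $\varepsilon>0$ with the following property. Every $d$-polytope with $d\geq 1$ and at most $e^{\varepsilon d}$ facets has an $\ell$-simplex face, or a $k$-face $F$ with a simple vertex that lies in no triangle of $F$.
\end{theo}

A polytope is \emph{$2$-simplicial} if all its $2$-faces are triangles. The second alternative is then impossible, so the case $k=2$ gives the following.

\begin{coro}\label{coro:2simplicial}
Conjecture \ref{conj:kalai} holds for $2$-simplicial $d$-polytopes with $2^{o(d)}$ facets.
\end{coro}

\begin{rema}
These results fall short of the full conjecture. Our arguments produce simplices but never an entire cube, and the face $F$ in Theorem \ref{theo:corner} may have triangles away from the chosen vertex. By Corollary \ref{coro:conjecture}, what remains is the case of polytopes with exponentially many vertices.
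\end{rema}

\noindent\textbf{Outline of the paper.} In \S\ref{sec:prelim} we fix notation and collect facts about simplex faces and pulling triangulations. Theorem \ref{theo:empty} is proved in \S\ref{sec:empty}. The results on vertices are proved in \S\ref{sec:vertices}, and those on facets in \S\ref{sec:facets}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Our reference for polytopes is \cite{Ziegler}. Let $P\subset\RR^d$ be a $d$-polytope with facets $H_1,\dots,H_n$. We choose affine functions $x_1,\dots,x_n$ such that
\[
P=\{p: x_i(p)\geq 0\text{ for all }i\},\qquad H_i=\{p\in P: x_i(p)=0\}.
\]
For a face $F$ we put $Z(F)=\{i: F\subset H_i\}$. Every face is the intersection of the facets containing it. We label the vertices of the polar polytope by $1,\dots,n$, so that the face $F^*$ dual to $F$ has vertex set $Z(F)$.

The $a$-faces of the vertex figure $P/v$ correspond to the $(a+1)$-faces $F$ of $P$ through $v$. The face corresponding to $F$ is a simplex exactly when $v$ is a simple vertex of $F$. Any $m$ edges at a simple vertex span an $m$-face, in which that vertex is again simple.

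\subsection{A criterion for simplex faces}

\begin{lemm}\label{lemm:simplex}
Let $v$ be a vertex of a face $F$ of $P$, and let $u_1,\dots,u_m\in F$. Suppose that the vectors $u_j-v$ are linearly independent and that
\[
F\subset v+\sum_{j=1}^m\RR_{\geq 0}(u_j-v).
\]
If a facet $H_i$ of $P$ contains every $u_j$ but not $v$, then $F$ is an $m$-simplex.
\end{lemm}

\begin{proof}
Write $p\in F$ as $v+\sum_j\lambda_j(u_j-v)$ with $\lambda_j\geq 0$. Then
\[
0\leq x_i(p)=x_i(v)\Bigl(1-\sum_j\lambda_j\Bigr),
\]
and $x_i(v)>0$. Hence $\sum_j\lambda_j\leq 1$, and $F$ is the convex hull of $v,u_1,\dots,u_m$.
\end{proof}

\subsection{Pulling triangulations}\label{sec:pulling}
Fix a linear order $\prec$ on the vertices of a polytope $R$. The \emph{pulling triangulation} of a face $E$ of $R$ is defined recursively. A point is its own triangulation. Otherwise, we join the first vertex of $E$ to the pulling triangulations of the facets of $E$ that do not contain it.

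The result depends only on the order induced on the vertices of $E$, and it restricts to the pulling triangulation on each face of $E$. The induced triangulation of $\partial R$ is isomorphic to the boundary complex of a simplicial polytope with the same number of vertices. See \cite{DRS,Grunbaum}.

A \emph{flag} of a $k$-polytope is a chain of faces of dimensions $0,1,\dots,k-1$. We will need the following standard consequence of the upper bound theorem.

\begin{lemm}\label{lemm:flags}
For $k\geq 1$, a $k$-polytope with $n$ facets has at most $k!\,e^{2k}(n/k)^{k/2}$ flags.
\end{lemm}

\begin{proof}
The polar polytope $R$ has $n$ vertices and the same number of flags. Take a pulling triangulation of $\partial R$. Given a flag $E_0\subset\dots\subset E_{k-1}$ of $R$, we can successively choose simplices $\tau_0\subset\dots\subset\tau_{k-1}$ of the triangulation with $\tau_j\subset E_j$ and $\dim\tau_j=j$. They determine the flag, and each $(k-1)$-simplex ends $k!$ such chains.

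By the upper bound theorem \cite{McM70}, the number of $(k-1)$-simplices is at most
\[
\binom{n-\lceil k/2\rceil}{\lfloor k/2\rfloor}+\binom{n-\lfloor k/2\rfloor-1}{\lceil k/2\rceil-1}
\leq 2\binom{n}{\lfloor k/2\rfloor}\leq 2\Bigl(\frac{2en}{k}\Bigr)^{k/2}.
\]
Finally, $2(2e)^{k/2}\leq e^{2k}$.
\end{proof}

\section{Facets with empty intersection}\label{sec:empty}

\subsection{Moving the facets inward}
Let $d\geq 1$. For $\delta\in\RR_{>0}^n$, put
\[
y_i(p,t)=x_i(p)-t\delta_i,\qquad
\widehat P=\{(p,t)\in\RR^d\times\RR: t\geq 0,\ y_i(p,t)\geq 0\text{ for all }i\}.
\]
The slice of $\widehat P$ at height $t$ is obtained from $P$ by moving each facet inward for time $t$. With lattice distances and all $\delta_i=1$, this is the mountain used in polyhedral adjunction theory \cite{DHNP}. We will take $\delta$ generic.

If $(p,t)\in\widehat P$, then $p\in P$ and $t\leq x_1(p)/\delta_1$, so $\widehat P$ is bounded. If $p$ is interior to $P$ and $t>0$ is small, then all the defining inequalities are strict at $(p,t)$. Thus $\widehat P$ is a $(d+1)$-polytope, and $P\times\{0\}$ is one of its facets.

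\begin{lemm}\label{lemm:generic}
There is a $\delta\in\RR_{>0}^n$ with the following property. At every vertex $z$ of $\widehat P$ of positive height, exactly $d+1$ of the functions $y_i$ vanish, and they form a system of affine coordinates on $\RR^{d+1}$ with origin $z$.
\end{lemm}

\begin{proof}
For $I\subset\{1,\dots,n\}$ with $|I|=d+2$, let $V_I\subset\RR^I$ be the linear span of the vectors $(x_i(p))_{i\in I}$, $p\in\RR^d$. The $x_i$ are affine, so $\dim V_I\leq d+1$. We can therefore choose $\delta\in\RR^n_{>0}$ such that $(\delta_i)_{i\in I}\notin V_I$ for every such $I$.

If $t>0$ and $y_i(p,t)=0$ for all $i\in I$, then $(\delta_i)_{i\in I}=t^{-1}(x_i(p))_{i\in I}\in V_I$, which we have excluded. So at most $d+1$ of the $y_i$ vanish at a point of positive height. At a vertex, the inequalities that hold with equality have linear parts of rank $d+1$. The lemma follows.
\end{proof}

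\subsection{The first wall}

\begin{proof}[Proof of Theorem \ref{theo:empty}]
Take $\delta$ as in Lemma \ref{lemm:generic}. Among the vertices of $\widehat P$ of positive height, let $z$ be one of least height $t_0$. Put $I=\{i:y_i(z)=0\}$. Since the $y_i$ with $i\in I$ are affine coordinates with origin $z$, there are real numbers $c_i$ with
\begin{equation}\label{eq:wall}
t_0-t=\sum_{i\in I}c_i\,y_i(p,t)\qquad\text{on }\RR^{d+1}.
\end{equation}
Let $J=\{i\in I:c_i>0\}$. We show that the facets $H_i$, $i\in J$, have the required properties.

\smallskip
\noindent\textbf{Step 1.} The intersection is empty.

Setting $t=0$ in \eqref{eq:wall} gives, for every $p\in P$,
\begin{equation}\label{eq:wall0}
0<t_0=\sum_{i\in I}c_ix_i(p)\leq\sum_{i\in J}c_ix_i(p).
\end{equation}
Hence $J\neq\emptyset$ and $\bigcap_{i\in J}H_i=\emptyset$. Facets are nonempty, so $|J|\geq 2$.

\smallskip
\noindent\textbf{Step 2.} Construction of the vertices.

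Near $z$, the polytope $\widehat P$ coincides with the orthant $\{y_i\geq 0: i\in I\}$. For $i\in J$, consider the edge of $\widehat P$ that leaves $z$ along the $y_i$-axis. By \eqref{eq:wall}, the height strictly decreases along this edge. Its other endpoint is a vertex of height less than $t_0$, and so has height $0$ by the choice of $z$. Write it as $(u_i,0)$, with $u_i\in P$. Then
\begin{equation}\label{eq:ui}
x_i(u_i)=t_0/c_i>0,\qquad x_j(u_i)=0\quad\text{for }j\in I\setminus\{i\}.
\end{equation}
This gives the incidences in (1), and it shows that the $u_i$ are affinely independent.

\smallskip
\noindent\textbf{Step 3.} The points $u_i$ span a face of $P$.

Let $F=\{p\in P:x_j(p)=0\text{ for all }j\in I\setminus J\}$. This is a face of $P$, and it contains every $u_i$. Let $p\in F$, and put $\lambda_i=c_ix_i(p)/t_0$ for $i\in J$. These numbers are nonnegative, and they sum to $1$ by the equality in \eqref{eq:wall0}. By \eqref{eq:ui}, the points $(p,0)$ and $(\sum_{i\in J}\lambda_iu_i,0)$ have the same coordinates $y_j$, $j\in I$, so they coincide. Thus $F$ is the simplex with vertices $u_i$, $i\in J$, and the theorem holds with $a=|J|-1$.
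\end{proof}

\begin{rema}
Suppose that $P$, the $x_i$ and $\delta$ are rational. The slices at heights $0<t<t_0$ then define a small projective $\QQ$-factorialization of the toric variety of $P$. The number $t_0$ is a nef threshold, and the $c_i$ are the coefficients of a relation of the kind studied in \cite{Reid}. The inequality $t_0>0$ says that the polarization coming from $P$ has positive degree on the corresponding curves. This is why both the simplex and the emptiness of the intersection persist in $P$.
\end{rema}

Applying the theorem to vertex figures gives a local version.

\begin{coro}\label{coro:local}
Let $Q$ be a polytope of dimension at least $2$ with $n$ facets. Let $r$ be the largest dimension of a face of $Q$ that has a simple vertex. Then every vertex of $Q$ is the intersection of at most $r$ facets. In particular, $f_0(Q)\leq n^r$.
\end{coro}

\begin{proof}
Apply Theorem \ref{theo:empty} to $Q/v$. Its $a$-simplex face corresponds to an $(a+1)$-face of $Q$ in which $v$ is simple, so $a+1\leq r$. The $a+1$ facets correspond to facets of $Q$ whose intersection contains $v$ but no edge at $v$. That intersection is therefore $\{v\}$. Repeating facets if necessary, we can specify each vertex by a sequence of $r$ facets.
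\end{proof}

\section{Polytopes with few vertices}\label{sec:vertices}

\subsection{Lower bounds for the face numbers}

\begin{proof}[Proof of Theorem \ref{theo:vertices}]
Let $d\geq 1$, and take $G_0,\dots,G_a$ from Theorem \ref{theo:empty}, so that $1\leq a\leq s$. For a nonempty face $F$, let $m(F)$ be the number of indices $i$ with $F\not\subset G_i$. The $G_i$ have empty intersection, so $m(F)\geq 1$. Counting the pairs $(F,i)$ with $F\subset G_i$ gives
\begin{equation}\label{eq:count}
a\,f_j(P)-\sum_{i=0}^af_j(G_i)=\sum_{\dim F=j}\bigl(m(F)-1\bigr)\geq 0.
\end{equation}

Suppose that $j\geq 1$, and let $E$ be a $(j-1)$-face of $G_i$. The $j$-faces containing $E$ affinely span $\RR^d$, so one of them, say $F$, is not contained in $G_i$. Then $F\cap G_i=E$, so the pair $(F,i)$ determines $(E,i)$. Moreover $m(F)\geq m(E)+1\geq 2$. It follows that
\[
\sum_{i=0}^af_{j-1}(G_i)\leq\sum_{\substack{\dim F=j\\ m(F)\geq 2}}m(F)\leq 2\sum_{\dim F=j}\bigl(m(F)-1\bigr).
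\]
Together with \eqref{eq:count}, this gives
\begin{equation}\label{eq:recursion}
f_j(P)\geq\frac1a\sum_{i=0}^a\Bigl(f_j(G_i)+\frac12f_{j-1}(G_i)\Bigr)\qquad(0\leq j\leq d),
\end{equation}
where $f_{-1}(G_i)$ and $f_d(G_i)$ are taken to be $0$.

We prove (1) by induction on $d$, the case $d=0$ being trivial. Since $s(G_i)\leq s$ and $(a+1)/a\geq 1+1/s$, the inequality \eqref{eq:recursion} yields
\[
f_j(P)\geq\Bigl(1+\frac1s\Bigr)^{d}\,2^{-j}\left(\binom{d-1}{j}+\binom{d-1}{j-1}\right)=\binom dj2^{-j}\Bigl(1+\frac1s\Bigr)^d.
\]

For (2), we use \eqref{eq:recursion} with $j=0$ and start the induction at $d=s$, where $f_0(P)\geq s+1$. The last inequality in (2) follows from $(1+1/s)^{s+1}\geq e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:conjecture}]
If $P$ has no $\ell$-simplex face, then $s(P)\leq\ell-1$. Theorem \ref{theo:vertices}(1) gives $f_0(P)\geq(1+\frac1{\ell-1})^d\geq e^{d/\ell}$.
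\end{proof}

\subsection{Joins of cubes}

\begin{exam}\label{exam:join}
Let $q_1,\dots,q_r$ be positive integers with sum $d+1$, and let $P$ be the join of cubes of dimensions $q_1-1,\dots,q_r-1$. This is a $d$-polytope with $\sum_i2^{q_i-1}$ vertices. A simplex face of $P$ meets each cube in the empty set, a vertex or an edge. Hence $s(P)\leq 2r-1$, with equality if every $q_i\geq 2$. If all the $q_i$ equal $q\geq 2$ and $s=2r-1$, then
\[
f_0(P)=r\,2^{q-1}=(s+1)\,4^{(d-s)/(s+1)}.
\]
\end{exam}

\begin{proof}[Proof of Corollary \ref{coro:order}]
Let $P$ be a $d$-polytope with at most $N$ vertices. Put $s=s(P)$ and $w=(d+1)/(s+1)$. Theorem \ref{theo:vertices}(2) gives $N\geq(s+1)e^{w-1}$, so
\[
e^L=\frac{eN}{d+1}\geq\frac{e^w}{w}\geq e^{w/2}.
\]
Thus $w\leq 2L$, which is the lower bound.

For the upper bound, put $q=\lceil L\rceil$ and $r=\lceil(d+1)/q\rceil$. Since $r\leq d+1\leq rq$, we can write $d+1=q_1+\dots+q_r$ with $1\leq q_i\leq q$. The function $2^{m-1}/m$ is nondecreasing on the positive integers, so the polytope of Example \ref{exam:join} has at most $(d+1)2^{q-1}/q$ vertices. We claim that $2^{q-1}/q\leq e^{L-1}$. This is clear for $q=1$, and for $q\geq 2$ we have $2^{q-1}/q\leq 2^{q-2}\leq e^{L-1}$. So this polytope has at most $N$ vertices, and its simplex faces have dimension at most $2r-1\leq 2(d+1)/L+1$.
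\end{proof}

\section{Polytopes with few facets}\label{sec:facets}

\subsection{The minimum number of facets}

Along an edge of $P$, we leave some facets and arrive on others. We weight the edges so that the departures can be counted exactly, and we bound the arrivals by Lemma \ref{lemm:simplex}.

\begin{proof}[Proof of Theorem \ref{theo:facets}]
Write $d$ as a sum of $\lceil d/s\rceil$ positive integers that are at most $s$. The product of simplices of these dimensions has $d+\lceil d/s\rceil$ facets. A simplex face of this product has at most one factor of positive dimension, so its dimension is at most $s$.

Conversely, let $P$ be a $d$-polytope with $n$ facets and $s(P)\leq s$. We show that $n\geq d+d/s$. This is clear for $d=1$, so let $d\geq 2$. For a linear order $\prec$ on $\{1,\dots,n\}$ and a vertex or edge $F$ of $P$, let $N_\prec(F)$ be the number of maximal simplices in the pulling triangulation of $F^*$. Let $N(F)>0$ be its average over all orders. The facets of $v^*$ are the faces $e^*$, where $e=vu$ is an edge at $v$, and $Z(e)=Z(v)\cap Z(u)$.

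\smallskip
\noindent\textbf{Step 1.} For every vertex $v$,
\begin{equation}\label{eq:leave}
|Z(v)|\,N(v)=\sum_{e=vu}|Z(v)\setminus Z(u)|\,N(e).
\end{equation}

If $i$ is the first element of $Z(v)$, then $N_\prec(v)$ is the sum of $N_\prec(e)$ over the edges $e$ at $v$ with $i\notin Z(e)$. In a uniformly random order, $i$ is first in $Z(v)$ with probability $1/|Z(v)|$. Given this event, the order induced on any subset of $Z(v)\setminus\{i\}$ is still uniform. Averaging gives \eqref{eq:leave}.

\smallskip
\noindent\textbf{Step 2.} For every vertex $v$ and every $i\notin Z(v)$,
\begin{equation}\label{eq:arrive}
\sum_{e=vu,\ u\in H_i}N(e)\leq s\,N(v).
\end{equation}

We prove this for each fixed order. Every maximal simplex in the triangulation of $e^*$ is a facet of exactly one maximal simplex in the triangulation of $v^*$. Let $B\subset Z(v)$ be the vertex set of a maximal simplex of $v^*$. Let $J$ be the set of $b\in B$ for which there is an edge $e_b=vu_b$ with $B\setminus\{b\}\subset Z(e_b)$ and $u_b\in H_i$. Such an edge is determined by $B\setminus\{b\}$, so it suffices to show that $|J|\leq s$.

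The $d$ functions $x_b$, $b\in B$, are affine coordinates with origin $v$, and they are nonnegative on $P$. For $b\in J$, the point $u_b$ lies on the positive $x_b$-axis. Hence the face
\[
F=\{p\in P:x_b(p)=0\text{ for all }b\in B\setminus J\}
\]
contains $v$ and the $u_b$, and it lies in $v+\sum_{b\in J}\RR_{\geq 0}(u_b-v)$. By Lemma \ref{lemm:simplex} it is a $|J|$-simplex, so $|J|\leq s$.

\smallskip
\noindent\textbf{Step 3.} Comparison of the two counts.

We sum \eqref{eq:leave} over $v$, exchange the two ends of each edge, and apply \eqref{eq:arrive}:
\[
\sum_v|Z(v)|\,N(v)=\sum_v\sum_{e=vu}|Z(u)\setminus Z(v)|\,N(e)\leq s\sum_v\bigl(n-|Z(v)|\bigr)N(v).
\]
So some vertex $v$ satisfies $|Z(v)|\leq s(n-|Z(v)|)$. Therefore $n\geq(1+1/s)|Z(v)|\geq d+d/s$.
\end{proof}

\subsection{Faces with linearly many facets}

The next proposition reduces Theorem \ref{theo:corner} to polytopes whose number of facets is linear in the dimension.

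\begin{prop}\label{prop:linear}
Let $d,K\geq 1$ be integers, and let $P$ be a $d$-polytope with $n\leq e^{d/(4K)}$ facets. Then $P$ has a face of some dimension $q\geq K$ with at most $e^6q$ facets.
\end{prop}

\begin{proof}
The hypothesis rules out $d=1$. So $n\geq 3$, and hence $d>4K$. For $1\leq j\leq d$, write the least number of facets of a $j$-face of $P$ as $je^{\xi_j}$, with $\xi_j\geq 0$.

Choosing a flag from the top down shows that every $k$-face has at least $k!\,e^{\xi_1+\dots+\xi_k}$ flags. Applying Lemma \ref{lemm:flags} to a $k$-face with $ke^{\xi_k}$ facets, we get
\[
\xi_1+\dots+\xi_k\leq\frac k2\,\xi_k+2k.
\]
In terms of $S_k=\sum_{j=1}^k(\xi_j-4)$, this reads
\begin{equation}\label{eq:growth}
2S_k\leq k(\xi_k-4)=k(S_k-S_{k-1}).
\end{equation}
Thus $(k-2)S_k\geq kS_{k-1}$, and $S_k/(k(k-1))$ is nondecreasing for $2\leq k\leq d$.

Suppose that $\xi_j>6$ for all $K\leq j\leq d$. Then $S_{4K}\geq-4K+2\cdot 3K=2K$, and so $S_d\geq d(d-1)/(8K)$. By \eqref{eq:growth},
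\[
\log n\geq\xi_d\geq 4+\frac{2S_d}{d}\geq 4+\frac{d-1}{4K}>\frac{d}{4K},
\]
contrary to the hypothesis.
\end{proof}

\subsection{Simple vertices without triangles}

\begin{proof}[Proof of Theorem \ref{theo:corner}]
Put $C=e^6$. Choose an integer $K\geq 2$ such that
\begin{equation}\label{eq:K}
\frac{q}{C\ell^4\log^2(Cq)}\geq k\qquad\text{for all }q\geq K,
\end{equation}
and let $\varepsilon=1/(4K)$. Let $P$ be a $d$-polytope with at most $e^{\varepsilon d}$ facets and no $\ell$-simplex face. By Proposition \ref{prop:linear}, it has a face $Q$ of dimension $q\geq K$ with $n\leq Cq$ facets.

\smallskip
\noindent\textbf{Step 1.} A large face with a simple vertex.

Let $r$ be as in Corollary \ref{coro:local}. Combining that corollary with Corollary \ref{coro:conjecture}, we get $e^{q/\ell}\leq f_0(Q)\leq n^r$. So $Q$ has an $r$-face $R$ with a simple vertex $v$, where
\[
r\geq\frac{q}{\ell\log(Cq)}.
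\]

\smallskip
\noindent\textbf{Step 2.} Few triangles of $R$ contain $v$.

Let $u_1,\dots,u_r$ be the neighbors of $v$ in $R$. Let $\Gamma$ be the graph on $\{1,\dots,r\}$ in which $i$ and $j$ are adjacent if $v,u_i,u_j$ are the vertices of a triangular face. In that case $u_iu_j$ is an edge of $Q$, so some facet of $Q$ contains $u_i$ and $u_j$ but not $v$.

A facet of $Q$ that does not contain $v$ contains at most $\ell-1$ of the $u_i$. Indeed, if it contained $\ell$ of them, then the face of $R$ spanned by the corresponding edges at $v$ would be an $\ell$-simplex, by Lemma \ref{lemm:simplex}. Hence $\Gamma$ has at most $n\binom{\ell-1}{2}$ edges.

\smallskip
\noindent\textbf{Step 3.} Selection of the edges.

By Tur\'an's theorem, a graph with $r$ vertices and $m$ edges has an independent set of size at least $r^2/(r+2m)$. Since $r\leq n$, the graph $\Gamma$ has an independent set of size at least
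\[
\frac{r^2}{n+n(\ell-1)(\ell-2)}\geq\frac{r^2}{n\ell^2}\geq\frac{q}{C\ell^4\log^2(Cq)}\geq k,
\]
using \eqref{eq:K}. Take $k$ elements of this set, and let $F$ be the face of $R$ spanned by the corresponding edges at $v$. Then $\dim F=k$, the vertex $v$ is simple in $F$, and no triangle of $F$ contains $v$.
\end{proof}

\end{document}
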